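\documentclass[a4paper,12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\Exp}{\mathbb{E}}
\let\Pr\relax
\DeclareMathOperator{\Pr}{\mathbb{P}}
\DeclareMathOperator{\sign}{sgn}
\DeclareMathOperator{\trace}{tr}
\newcommand{\veps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RP}{\mathbb{R}_+}
\newcommand{\ZP}{\mathbb{Z}_+}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Xc}{\mathbb{X}_{\mathrm{c}}}
\newcommand{\Lay}{\mathbb{L}}
\newcommand{\bmu}{\overline{\mu}}
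\newcommand{\0}{\mathbf{0}}
\newcommand{\tra}{\top}
\newcommand{\Ts}{T_\Sigma}

\begin{document}

\title{Passage-times for partially-homogeneous walks on the quadrant:
a short proof by boundary correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Da Costa, Menshikov and Wade classified recurrence and transience, and
bounded passage-time tails, for partially homogeneous random walks on the
lattice quadrant with zero interior drift. We give a short, self-contained
proof of their theorem. To a function that is homogeneous of degree one we
add a finitely supported function of each coordinate, chosen so that the
drift has the same sign on every line near the boundary. All parts of the
theorem then follow from a single one-step estimate, with no ratio limit
theorem and no time change. The proof needs only two moments in the interior
and one at the boundary, and it removes the additional moment hypothesis
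from the lower tail bound.
\end{abstract}

\medskip
\noindent
{\em Key words:} Reflected random walk; partial homogeneity; passage times;
Lyapunov function; corrector.

\medskip
\noindent
{\em AMS Subject Classification:} 60J10 (Primary), 60G42, 60G50 (Secondary).

\tableofcontents

\section{Introduction}

\subsection{Overview}

A random walk on the quadrant that can jump up to $R$ units towards an axis
needs special transition laws on the $R$ lattice lines closest to that axis.
If the walk has no drift elsewhere, its long-term behaviour is governed by
the interior covariance and by a weighted average of the $R$ drifts at each
boundary. Da Costa, Menshikov \& Wade~\cite{cmw} combined these data into a
number~$\chi$. They proved that the walk is transient if $\chi<0$ and
recurrent if $\chi>0$, and that in the latter case, given enough moments,
passage times have tails $n^{-\chi/2+o(1)}$. Our purpose is to give a
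simpler proof.

The difficulty is that a smooth Lyapunov function can be fitted to the
average drift at a boundary, but not to all $R$ drifts at once.
In~\cite{cmw} the walk is therefore observed only after long blocks of steps
when it is at the boundary, and Doeblin's ratio limit theorem identifies the
drift over a block. We leave the walk unchanged and instead add to the
Lyapunov function a \emph{corrector}, which depends only on the distance to
the boundary. The main point (Lemma~\ref{lem:corrector}) is that, since only
an inequality is required of it, the corrector can be taken to have
\emph{finite support}. Every distant state is then of one of two kinds.
Either it lies on one of finitely many lines, where the corrected drift has
a strict sign and dominates all other terms, or the corrector vanishes
before and after the next step, and the calculation is that for a
homogeneous walk.

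\subsection{A motivating example}
\label{sec:example}

Take $R=2$, and let the walk be simple symmetric random walk in the
interior. Along the horizontal boundary, let it jump by $(0,-1)$ from
height~$1$ and by $(1,2)$ from height~$0$, and use the mirror image of this
rule along the vertical boundary. Heights $0$ and $1$ are visited equally
often, so the average drift at the horizontal boundary is
$(\frac12,\frac12)$. Thus the function $(x,y)\mapsto y$ increases on average
there, although its one-step drift at height~$1$ is negative. Now replace it
by $y+u(y)$, where $u(0)=\frac53$, $u(1)=\frac13$, and $u=0$ otherwise. For
$x\geq2$, the drifts at heights $0,1,2$ become
$\frac13,\frac13,\frac1{12}$, and increments from greater heights are
unaffected. We show that such a correction is always available.

\subsection{Remarks on the literature}

For $R=1$, the zero-drift classification is due to~\cite{fmm92,afm}, and
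passage-time moments were treated by Aspandiiarov, Iasnogorodski \&
Menshikov~\cite{aim}. The geometry in \S\ref{sec:geometry} is not new.
Following~\cite{aim,cmw}, we map the quadrant to a wedge and use the
harmonic functions of Varadhan \& Williams~\cite{vw} with slightly perturbed
angles. The degree-one power of such a function also appears in the proof of
the lower bound in~\cite{cmw}.

Correctors are familiar when the transverse coordinate takes finitely many
values: see~\cite[Ch.~3]{fmm} for walks on half-strips, and Lo \&
Wade~\cite{lw}, who translate the lines of a half-strip to remove drifts of
order one. The closest precedent for our method is the work of Menshikov \&
Petritis~\cite{mp}. They construct Lyapunov functions on the quadrant by a
Fredholm alternative, assuming that interior jumps towards the axes have
size at most one, which reduces the boundary problem to a finite linear
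system. Lemma~\ref{lem:corrector} allows a corrector argument without that
assumption. Its proof uses the standard representation of solutions to
Poisson's equation by stopped sums, followed by a positive-part step like
the one in Garsia's proof of the maximal ergodic theorem~\cite{garsia}.

The martingale arguments in \S\ref{sec:completion} are variants of those
in~\cite{lamperti,aim} and~\cite[\S2.7]{mpw}. In particular, our lower bound
has the same two stages as that of~\cite{cmw}: a truncated submartingale
shows that the walk can travel far, and the return journey is then shown to
be slow. Here these arguments are short enough to be given in full.

\section{Model and main results}

\subsection{Partially homogeneous random walk}

Write $\ZP:=\{0,1,\ldots\}$, $\N:=\{1,2,\ldots\}$, $\RP:=[0,\infty)$, and
$e_1,e_2$ for the standard basis of~$\R^2$. Let $Z_n=(X_n,Y_n)$,
$n\in\ZP$, be a time-homogeneous Markov chain on $\X:=\ZP^2$, with law
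$\Pr_z$ when $Z_0=z$, and put $\Delta:=Z_1-Z_0$. Fix $R\in\N$, let
$I_R:=\{0,\ldots,R-1\}$, and divide $\X$ into the interior, two boundaries,
and the corner:
\[
\X_\circ:=\{x\geq R,\ y\geq R\},\quad
\X_1:=\{x\geq R>y\},\quad
\X_2:=\{y\geq R>x\},\quad
\Xc:=I_R^2 .
\]
The hypotheses are as follows; none concerns steps from the corner.
\begin{description}
\item[(H)] \emph{Partial homogeneity.} The law of $\Delta$ under
$\Pr_{(x,y)}$ is constant on $\X_\circ$, depends only on $y$ on $\X_1$, and
depends only on $x$ on $\X_2$.
\item[(I)] \emph{Irreducibility.} For $k\in\{1,2\}$, each state of
$\X_\circ\cup\X_k$ leads to every other by a path of positive probability
that stays in $\X_\circ\cup\X_k$.
\item[(M)] \emph{Moments.} For some $\nu\geq1$, we have
$\Exp_z\|\Delta\|^{\nu}<\infty$ for $z\in\X_1\cup\X_2$, and
$\Exp_z\|\Delta\|^{\nu\vee2}<\infty$ for $z\in\X_\circ$.
\item[(D)] \emph{Zero interior drift.} $\Exp_z\Delta=\0$ for
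$z\in\X_\circ$.
\item[($\Sigma$)] The matrix $\Sigma:=\Exp_z[\Delta\Delta^\tra]$,
$z\in\X_\circ$, is positive definite.
\end{description}
For $r>0$, let $B_r:=\{z\in\X:\|z\|\leq r\}$ and
$\tau(r):=\inf\{n\in\ZP:Z_n\in B_r\}$.

We record two consequences of~(H). First, outside the corner neither
coordinate can decrease by more than $R$ in one step, since the same step
could otherwise be used to leave~$\X$. Hence
\begin{equation}
\label{eq:inward}
\|z+t\Delta\|\geq\|z\|-R\sqrt2 \text{ for all } t\in[0,1],
\quad \Pr_z\text{-a.s., for } z\notin\Xc .
\end{equation}
Second, put $r_0:=\sqrt2\,(r\vee R)$. Then
\begin{equation}
\label{eq:escape}
\text{every } z\notin B_{r_0} \text{ leads to arbitrarily distant states
by paths avoiding } B_r .
\end{equation}
Indeed, one coordinate of $z=(x,y)$, say $x$, exceeds $r\vee R$. For any
$m\in\N$, take a path from $(R,y)$ to $(R+m,y)$ in $\X_\circ\cup\X_1$, as
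given by~(I), and translate it by $(x-R,0)$. This preserves its probability,
and the first coordinate now stays above~$r$.

\subsection{Classification theorem and tail asymptotics}

\begin{theorem}
\label{thm:main}
Assume \textup{(H)}, \textup{(I)}, \textup{(M)}, \textup{(D)} and
\textup{($\Sigma$)}, and let $\chi$ be given by~\eqref{eq:chi} below.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\chi>0$, then $Z$ is recurrent: $\Pr_z(\tau(r)<\infty)=1$ for all
$r>R\sqrt2$ and $z\in\X$. If $\chi<0$, then $Z$ is transient: for each
$r>0$, $\Pr_z(\tau(r)=\infty)\to1$ as $\|z\|\to\infty$.
\item Let $\chi>0$. Given $r>R\sqrt2$, $\veps>0$ and $z\in\X$, there is
$C<\infty$ such that
\[
\Pr_z(\tau(r)>n)\leq Cn^{-\frac{\nu\wedge\chi}{2}+\veps},
\text{ for all } n\in\N .
\]
\item Let $\chi\geq0$, $r>0$ and $r_0=\sqrt2\,(r\vee R)$. Given $\veps>0$,
there is $c>0$ such that
\[
\Pr_z(\tau(r)>n)\geq cn^{-\frac{\chi}{2}-\veps},
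\text{ for all } n\in\N \text{ and all } z\in\X\setminus B_{r_0}.
\]
\end{enumerate}
\end{theorem}

\begin{remarks}
\leavevmode
\begin{enumerate}[label=(\alph*),wide]
\item Theorem~\ref{thm:main} contains the main result of~\cite{cmw}
(Theorem~2.3 there). That paper assumes moments of order $\nu_\circ>2$ in
the interior and $\nu_1,\nu_2>1$ at the boundaries, which gives~(M) with its
value $\nu=\min(\nu_\circ,\nu_1,\nu_2)$. For~(iii) it also assumes
$\nu>2\vee\chi$, which we do not need. The sign condition in~(iii) is
implicit in~\cite{cmw}, where the proof takes $\chi>0$. For $\chi<0$ and
small $\veps$, the lower bound would eventually exceed~$1$.
\item If $\chi<0$, then (i) and (I) show that all states outside the corner
are transient. Also, $\Pr_z(\tau(r)=\infty)>0$ whenever $z$ leads to
arbitrarily distant states by paths avoiding~$B_r$, and in particular for
all $z\notin B_{r_0}$. The description of transience in~\cite{cmw} omits
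this proviso on $z$, but it is needed. In the example of
\S\ref{sec:example} one has $\chi=-1$, and yet the walk started from
$(10,1)\notin B_{10}$ enters $B_{10}$ at its first step.
\end{enumerate}
\end{remarks}

We now define $\chi$, as in~\cite{cmw}. For $i,j\in\ZP$, set
\begin{align*}
q_1(i,j)&:=\Pr_{(R,i)}(Y_1=j), & \mu_1(i)&:=\Exp_{(R,i)}\Delta,\\
q_2(i,j)&:=\Pr_{(i,R)}(X_1=j), & \mu_2(i)&:=\Exp_{(i,R)}\Delta .
\end{align*}
By~(H), these are unchanged if the coordinate $R$ is replaced by a larger
one, and by~(D), $\mu_k$ vanishes outside~$I_R$. The next result, proved in
\S\ref{sec:correction}, ensures that $\chi$ is well defined.

\begin{proposition}
\label{prop:projection}
Each $q_k$ is irreducible and recurrent, and so has a unique invariant
measure $\pi_k$ with $\pi_k(I_R)=1$. The vectors
$\bmu_k:=\sum_{i\in I_R}\pi_k(i)\mu_k(i)$ satisfy $e_2^\tra\bmu_1>0$ and
$e_1^\tra\bmu_2>0$.
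\end{proposition}

Let $\Ts$ be the upper-triangular matrix with positive diagonal such that
$\Ts\Sigma\Ts^\tra$ is the identity. It maps $\RP^2$ onto a wedge
$\{0\leq\theta\leq\varphi_0\}$, where $\theta$ is the polar angle and
$\varphi_0\in(0,\pi)$. By Proposition~\ref{prop:projection}, there are
$\varphi_1,\varphi_2\in(-\frac\pi2,\frac\pi2)$ such that
\begin{equation}
\label{eq:angles}
\Ts\bmu_1 \text{ has polar angle } \tfrac\pi2+\varphi_1,
\quad\text{and}\quad
\Ts\bmu_2 \text{ has polar angle } \varphi_0-\tfrac\pi2-\varphi_2 .
\end{equation}
Thus $\varphi_k$ is measured from the inward normal, positively towards the
apex. Finally,
\begin{equation}
\label{eq:chi}
\chi:=\frac{\varphi_1+\varphi_2}{\varphi_0}.
\end{equation}

\subsection{Organization of the rest of the paper}

We construct the homogeneous part of the Lyapunov function in
\S\ref{sec:geometry} and the corrector in \S\ref{sec:correction}. In
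\S\ref{sec:tails} we combine them and prove Theorem~\ref{thm:main}, and
\S\ref{sec:application} gives an application. The hypotheses of the theorem
are in force in \S\S\ref{sec:geometry}--\ref{sec:tails}, and $c,C$ denote
positive, finite constants that may change from line to line.

Besides optional stopping and martingale convergence, we use two textbook
facts about countable Markov chains.
\begin{description}
\item[(F1)] An irreducible, recurrent chain has a positive invariant measure
$\varpi$, unique up to scale, and $\varpi(j)/\varpi(i)$ is the mean number
of visits to $j$ in an excursion from~$i$~\cite[\S1.7]{norris}.
\item[(F2)] If each state of a finite set $F$ leads to a set $A$, then the
mean number of visits to $F$ before hitting $A$ is bounded uniformly in the
starting state. (The number of such visits to each state of $F$ has a
geometric tail.)
\end{description}

\section{Covariance, angles, and a homogeneous function}
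\label{sec:geometry}

Write $\nabla g$ and $H_g$ for the gradient and Hessian of a function~$g$.

\begin{lemma}
\label{lem:g}
For every $\beta\notin\{0,\chi\}$ close enough to $\chi$, there is a
function $g:\RP^2\to\RP$, homogeneous of degree one, and smooth and positive
on $\RP^2\setminus\{\0\}$, such that
\begin{gather}
\label{eq:g-interior}
g\trace(\Sigma H_g)=(1-\beta)\,(\nabla g)^\tra\Sigma\,\nabla g ;\\
\label{eq:g-boundary}
\sign\bigl(\bmu_k^\tra\nabla g(e_k)\bigr)=\sign(\beta-\chi),
\text{ for } k\in\{1,2\}.
\end{gather}
\end{lemma}

\begin{proof}
Put $\eta:=(\beta-\chi)\varphi_0/2$ and
$\psi(\theta):=\varphi_1+\eta-\beta\theta$, so that
$\psi(0)=\varphi_1+\eta$ and $\psi(\varphi_0)=-\varphi_2-\eta$. For small
$|\eta|$ we have $|\psi|<\pi/2$ on $[0,\varphi_0]$. The harmonic function
given in polar coordinates by
$h(\varrho,\theta):=\varrho^\beta\cos\psi(\theta)$ is then positive on the
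wedge minus its apex. Define $g(z):=h(\Ts z)^{1/\beta}$ and $g(\0):=0$.
Since $h$ is harmonic and $\Ts\Sigma\Ts^\tra$ is the identity,
\[
0=\trace(\Sigma H_{g^\beta})
=\beta g^{\beta-2}\bigl(g\trace(\Sigma H_g)
+(\beta-1)(\nabla g)^\tra\Sigma\,\nabla g\bigr),
\]
which is~\eqref{eq:g-interior}. The radial and angular components of
$\nabla(h^{1/\beta})$ form a positive multiple of $(\cos\psi,\sin\psi)$, so
this gradient has polar angle $\theta+\psi(\theta)$. By~\eqref{eq:angles},
at the point $\Ts e_k$ it makes angle $\frac\pi2-\eta$ with $\Ts\bmu_k$, for
both values of~$k$. Hence
$\bmu_k^\tra\nabla g(e_k)=(\Ts\bmu_k)^\tra\nabla(h^{1/\beta})(\Ts e_k)$ is a
positive multiple of $\sin\eta$, giving~\eqref{eq:g-boundary}.
\end{proof}

\section{Correction of boundary drifts}
\label{sec:correction}

The next lemma turns a sign that holds on average into a sign that holds
pointwise. For a transition function $q$, write
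$qu(i):=\sum_jq(i,j)u(j)$.

\begin{lemma}[Corrector]
\label{lem:corrector}
Let $q$ be an irreducible, recurrent transition function on $\ZP$, with
invariant measure $\varpi$. Suppose that $a:\ZP\to\R$ vanishes outside $I_R$
and that $\sum_i\varpi(i)a(i)>0$. Then there is a finitely supported
$u:\ZP\to\RP$, positive on $I_R$, such that
\[
a(i)+qu(i)-u(i)>0, \text{ whenever } u(i)+qu(i)>0 .
\]
\end{lemma}

\begin{proof}
Let $\xi$ be a chain with transition function $q$. Put
$S:=\inf\{n\geq1:\xi_n=0\}$ and, for $K\geq R$,
$S_K:=\inf\{n\geq0:\xi_n\geq K\}$. By~(F2), both $S_K$ and the number of
visits to $I_R$ before $S$ are integrable. By the strong Markov property,
\begin{equation}
\label{eq:w}
w_K(i):=\Exp_i\sum_{n<S_K}a(\xi_n)
=\Exp_i\sum_{n<S\wedge S_K}a(\xi_n)+\Pr_i(S<S_K)\,w_K(0).
\end{equation}
As $K\to\infty$, $\Pr_i(S<S_K)\to1$ by recurrence, and the first term on the
right has a finite limit by dominated convergence. For $i=0$ this gives,
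by~(F1),
\[
\Pr_0(S\geq S_K)\,w_K(0)\to\sum_j\frac{\varpi(j)}{\varpi(0)}\,a(j)>0 .
\]
Hence $w_K(0)\to+\infty$, and then $w_K(i)\to+\infty$ for every $i$,
by~\eqref{eq:w}.

We may therefore fix $K$, and then $\delta>0$, so that
$w(i):=w_K(i)-\delta\Exp_iS_K$ is positive on~$I_R$. We have $w(i)=0$ for
$i\geq K$, and conditioning on the first step gives $a+qw-w=\delta$ on
$\{0,\ldots,K-1\}$. Take $u:=w\vee0$. If $u(i)>0$, then $i<K$ and
\[
a(i)+qu(i)-u(i)\geq a(i)+qw(i)-w(i)=\delta .
\]
If $u(i)=0$, then $i\notin I_R$, so that $a(i)+qu(i)-u(i)=qu(i)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:projection}]
By symmetry we may take $k=1$. Projecting the paths in~(I) shows that $q_1$
is irreducible. The $q_1$-chain stopped on entering $I_R$ is a non-negative,
integer-valued martingale, so it is eventually constant. As no state is
absorbing for $q_1$, the chain must enter $I_R$, wherever it starts. Since
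$I_R$ is finite, $q_1$ is recurrent, and (F1) provides~$\pi_1$.

Let $\ell(i):=(R-i)\vee0$. Since $\ell(j)\geq R-j$ and $\ell\geq0$, we have
$q_1\ell(i)\geq\ell(i)-e_2^\tra\mu_1(i)$ for all~$i$. The inequality is
strict at $i=R$, because downward steps are possible there, by (D)
and~($\Sigma$). Summing against $\pi_1$, and using
$\sum_i\pi_1(i)q_1\ell(i)=\sum_i\pi_1(i)\ell(i)<\infty$, we get
$e_2^\tra\bmu_1>0$.
\end{proof}

\section{Bounds on tails of passage times}
\label{sec:tails}

\subsection{The Lyapunov function}

Take $\beta$ and $g$ as in Lemma~\ref{lem:g}, and let
$s:=\sign(\beta-\chi)$. By~\eqref{eq:g-boundary}, Lemma~\ref{lem:corrector}
applies to $q_k$ and
\[
a_k(i):=s\,\mu_k(i)^\tra\nabla g(e_k).
\]
Let $u_k$ be the resulting function, and put
$\Lambda_k:=\{i:u_k(i)+q_ku_k(i)>0\}$. This set contains $I_R$, and it is
finite because $q_k(i,j)=0$ for $j<i-R$. Define the Lyapunov function and
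the \emph{boundary layer} by
\begin{align*}
V(x,y)&:=g(x,y)+su_1(y)+su_2(x)+C_0,\\
\Lay&:=\{(x,y)\in\X: y\in\Lambda_1\text{ or }x\in\Lambda_2\},
\end{align*}
where the constant $C_0$ is chosen so that $V\geq1$ on~$\X$. Write
$A\asymp B$ when $A/B$ lies between two positive constants, so that in
particular $A$ and $B$ have the same sign. Since $V-g$ is bounded,
$V(z)\asymp1+\|z\|$.

\subsection{Estimates for Lyapunov function increments}

\begin{proposition}
\label{prop:drift}
Let $\alpha\in\R\setminus\{0,\beta\}$. Suppose either that
$f(t)=(t\wedge2)^\alpha$, or that $f(t)=t^\alpha$ and $\alpha\leq\nu$. Then,
for all $z$ outside a finite set,
\[
J(z):=\Exp_zf\biggl(\frac{V(Z_1)}{V(z)}\biggr)-1\asymp
\begin{cases}
\alpha(\beta-\chi)\,V(z)^{-1}&\text{if } z\in\Lay,\\
\alpha(\alpha-\beta)\,V(z)^{-2}&\text{if } z\notin\Lay.
\end{cases}
\]
\end{proposition}

\begin{proof}
Take $z\notin\Xc$, and abbreviate $V:=V(z)$ and $D:=V(z+\Delta)-V(z)$. Note
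that $\nabla g$ and $H_g$ are homogeneous of degrees $0$ and $-1$. In
particular $g$ is Lipschitz; as the $u_k$ are bounded and $\Delta\in\Z^2$,
it follows that $|D|\leq C\|\Delta\|$. Also, $1+D/V\geq c$,
by~\eqref{eq:inward}. On the range $1+t\geq c$ we have
$|f(1+t)-1|\leq C(|t|+|t|^\nu)$ and
$|f(1+t)-1-\alpha t|\leq C(t^2+|t|^{\nu\vee2})$. Since $V\geq1$, this gives
\begin{align}
\label{eq:dom1}
V\,\bigl|f(1+D/V)-1\bigr|&\leq C\bigl(\|\Delta\|+\|\Delta\|^\nu\bigr),\\
\label{eq:dom2}
V^2\,\bigl|f(1+D/V)-1-\alpha D/V\bigr|
&\leq C\bigl(\|\Delta\|^2+\|\Delta\|^{\nu\vee2}\bigr).
\end{align}
In each limit below the law of $\Delta$ is fixed, so these bounds and~(M)
allow us to use dominated convergence.

\emph{In the layer.} Fix $y\in\Lambda_1$, and let $z=(x,y)$ with
$x\to\infty$. For large $x$ we have $u_2(x)=u_2(X_1)=0$, since
$X_1\geq x-R$. Thus, for each value of $\Delta$,
\[
D\to\Delta^\tra\nabla g(e_1)+s\bigl(u_1(y+e_2^\tra\Delta)-u_1(y)\bigr).
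\]
From~\eqref{eq:dom1} and $f'(1)=\alpha$ we obtain
\[
VJ(z)\to\alpha s\bigl(a_1(y)+q_1u_1(y)-u_1(y)\bigr),
\]
and the bracket is positive, by Lemma~\ref{lem:corrector}. The same argument
applies for fixed $x\in\Lambda_2$. As $\Lay$ consists of finitely many such
lines, the first case follows.

\emph{Outside the layer.} If $z\notin\Lay$, then $z\in\X_\circ$, and by
definition of the $\Lambda_k$ both correctors vanish at $Z_0$ and, a.s.,
at~$Z_1$. Hence $D=g(z+\Delta)-g(z)$. Let $\|z\|\to\infty$ along a sequence
in $\X\setminus\Lay$ with $z/\|z\|\to\omega$, and put
$v(\omega):=\nabla g(\omega)^\tra\Sigma\,\nabla g(\omega)$. For each value
of $\Delta$ we have $D\to\Delta^\tra\nabla g(\omega)$, so
by~\eqref{eq:dom2},
\[
V^2J(z)-\alpha V\Exp_zD\to\tfrac12\alpha(\alpha-1)\,v(\omega).
\]
For large $\|z\|$, the matrix $VH_g(z+t\Delta)$ is uniformly bounded,
by~\eqref{eq:inward}, and for fixed $t$ and $\Delta$ it tends to
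$g(\omega)H_g(\omega)$. Hence, by Taylor's formula, (D)
and~\eqref{eq:g-interior},
\begin{align*}
V\Exp_zD&=\Exp_z\int_0^1(1-t)\,\Delta^\tra VH_g(z+t\Delta)\,\Delta\ud t\\
&\to\tfrac12g(\omega)\trace\bigl(\Sigma H_g(\omega)\bigr)
=\tfrac12(1-\beta)\,v(\omega).
\end{align*}
Together these give $V^2J(z)\to\frac12\alpha(\alpha-\beta)v(\omega)$. On the
compact set of unit vectors in $\RP^2$, the function $v$ is continuous, and
it is positive because $\omega^\tra\nabla g(\omega)=g(\omega)>0$. Since
every sequence of directions has a convergent subsequence, the second case
follows.
\end{proof}

\subsection{Completing the proof}
\label{sec:completion}

Each part of the theorem corresponds to an ordering of $\alpha$, $\beta$
and~$\chi$. We always take $\beta$ close enough to $\chi$ for
Lemma~\ref{lem:g} to apply. For $L\geq1$, set
\[
\sigma_L:=\inf\{n\in\ZP:V(Z_n)>L\},\qquad
\lambda_L:=\inf\{n\in\ZP:V(Z_n)\leq L\}.
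\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Part~\textup{(i)}.} Recurrence for $\chi>0$ will follow from~(ii). If
$\chi<0$, choose $\chi<\beta<\alpha<0$. Both expressions in
Proposition~\ref{prop:drift} are negative, so
$V(Z_{n\wedge\tau(r)})^\alpha$ is a positive supermartingale for all
large~$r$. Hence
\[
\Pr_z(\tau(r)<\infty)\leq\frac{V(z)^\alpha}{\min_{w\in B_r}V(w)^\alpha}
\to0, \text{ as } \|z\|\to\infty .
\]
The conclusion extends to all $r>0$ by monotonicity.

\medskip
\emph{Part~\textup{(ii)}.} Write $\tau:=\tau(r)$. Take
$0<\gamma<\nu\wedge\chi$ and $\beta\in(\gamma,\chi)$, and let $\alpha$ be
either $\gamma$ or $\gamma\wedge2$. Both expressions in
Proposition~\ref{prop:drift} are again negative. Since $B_r$ contains the
corner, it follows, using (M) for the exceptional states, that there is a
finite set $F\subset\X\setminus B_r$ with
\[
\Exp_z\bigl[V(Z_1)^\alpha\bigr]-V(z)^\alpha
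\leq-cV(z)^{\alpha-2}+C\mathbf{1}_F(z),
\text{ for all } z\notin B_r .
\]
By~(I), every state outside $B_r$ leads to $(R,R)\in B_r$. So, by~(F2), the
mean number of visits to $F$ before $\tau$ is uniformly bounded, and
$\kappa_L:=\tau\wedge\sigma_L$ is a.s.\ finite. Summing the last display up
to time $\kappa_L$ and using Fatou's lemma, we get
\begin{equation}
\label{eq:dynkin}
\Exp_z\bigl[V(Z_{\kappa_L})^\alpha\bigr]
+c\Exp_z\sum_{n<\kappa_L}V(Z_n)^{\alpha-2}\leq V(z)^\alpha+C,
\end{equation}
with constants that do not depend on $z\in\X$ or $L\geq1$.

With $\alpha=\gamma$, the first term in~\eqref{eq:dynkin} gives
$\Pr_z(\sigma_L<\tau)\leq(V(z)^\gamma+C)L^{-\gamma}$. With
$\alpha=\gamma\wedge2$, each summand in the second term is at least
$L^{\alpha-2}$. As $\kappa_L=0$ unless $V(z)\leq L$, this gives
$\sup_z\Exp_z\kappa_L\leq C_1L^2$ for a constant~$C_1$. By Markov's
inequality, $\sup_z\Pr_z(\kappa_L>m)\leq\frac12$ for
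$m:=\lceil2C_1L^2\rceil$. Applying the Markov property at multiples of $m$,
we conclude that
\[
\Pr_z(\tau>n)\leq\Pr_z(\sigma_L<\tau)+\Pr_z(\kappa_L>n)
\leq\bigl(V(z)^\gamma+C\bigr)L^{-\gamma}+2^{-\lfloor n/m\rfloor}.
\]
For $L=n^{1/2-\delta}$ with $\delta\in(0,\frac12)$, the right-hand side is
$O(n^{-\gamma/2+\gamma\delta})$. Taking $\gamma$ close to $\nu\wedge\chi$
and $\delta$ small proves~(ii).

\medskip
\emph{Part~\textup{(iii)}.} Take $\alpha:=\chi+2\veps$ and
$\beta\in(\chi,\alpha)$. For $f(t)=(t\wedge2)^\alpha$, both expressions in
Proposition~\ref{prop:drift} are positive. For $f(t)=t^{-1}$, the one for
the layer is negative. So there are constants $A$ and $C_2$ such that
$V\leq A$ on $B_r\cup\Xc$ and, whenever $V(z)>A$,
\begin{align}
\label{eq:out}
\Exp_z\bigl[(V(Z_1)\wedge2V(z))^\alpha\bigr]&\geq V(z)^\alpha,\\
\label{eq:back}
\Exp_z\bigl[V(Z_1)^{-1}\bigr]&\leq V(z)^{-1}+C_2V(z)^{-3}.
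\end{align}
Given $n\in\N$, put $L:=(4A\vee8\sqrt{C_2})\sqrt n$.

By~\eqref{eq:out}, the process $(V(Z_j)\wedge2L)^\alpha$, $j\in\ZP$, stopped
at $\lambda_A\wedge\sigma_L$, is a bounded submartingale. This stopping time
is a.s.\ finite, by (I) and~(F2). So, by optional stopping,
\begin{equation}
\label{eq:reach}
(2A)^\alpha\leq A^\alpha+(2L)^\alpha\Pr_z(\sigma_L<\lambda_A),
\text{ if } V(z)\geq2A .
\end{equation}
Next, if $V(w)>L$, then~\eqref{eq:back} and the choice of $L$ give
\[
\frac4L\Pr_w(\lambda_{L/4}\leq n)
\leq\Exp_w\bigl[V(Z_{n\wedge\lambda_{L/4}})^{-1}\bigr]
\leq\frac1L+C_2n\Bigl(\frac4L\Bigr)^3\leq\frac2L,
\]
so that $\Pr_w(\lambda_{L/4}>n)\geq\frac12$. Since
$\lambda_{L/4}\leq\lambda_A\leq\tau(r)$, the strong Markov property at
$\sigma_L$ and~\eqref{eq:reach} yield
\[
\Pr_z(\tau(r)>n)\geq\tfrac12\Pr_z(\sigma_L<\lambda_A)\geq cn^{-\alpha/2},
\text{ if } V(z)\geq2A,
\]
where $c$ depends on neither $z$ nor~$n$. Only finitely many
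$z\notin B_{r_0}$ have $V(z)<2A$. By~\eqref{eq:escape}, from each of them
the walk reaches $\{V\geq2A\}$ before $\tau(r)$ with positive probability.
Hence, with a smaller $c$, the bound holds for all $z\notin B_{r_0}$, which
is~(iii).
\end{proof}

\section{An application}
\label{sec:application}

Let $\zeta_1,\zeta_2,\ldots$ be i.i.d.\ in $\Z^2$, with coordinates at least
$-R$, mean zero, and finite, positive-definite covariance $\Sigma$ with
correlation coefficient~$\rho$. Consider the Lindley walk
$Z_{n+1}=(Z_n+\zeta_{n+1})^+$ or the mirror-reflected walk
$Z_{n+1}=|Z_n+\zeta_{n+1}|$, the operations being taken coordinatewise
(see~\cite{pw,cmw}), and suppose that (I) holds. The other hypotheses are
immediate, with $\nu=2$.

At each boundary the tangential drift is zero, so by
Proposition~\ref{prop:projection} the vectors $\bmu_1$ and $\bmu_2$ are
positive multiples of $e_2$ and~$e_1$. Then~\eqref{eq:angles} gives
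$\varphi_1=\varphi_2=\varphi_0-\frac\pi2$, while $\Ts^\tra\Ts=\Sigma^{-1}$
gives $\cos\varphi_0=-\rho$. Thus $\chi=2-\pi/\arccos(-\rho)<1$. By
Theorem~\ref{thm:main}, the walk is transient if $\rho<0$. If $\rho>0$, it
is recurrent and, for $r>R\sqrt2$ and $\|z\|>r\sqrt2$,
\[
\lim_{n\to\infty}\frac{\log\Pr_z(\tau(r)>n)}{\log n}
=\frac{\pi}{2\arccos(-\rho)}-1 .
\]
This is the exponent found in~\cite{cmw}, obtained here from second moments
only.

\end{document}
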